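\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\FF}{\mathfrak{F}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the hexagonal far field\\ of 2D Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandolese showed that, for planar Leray solutions with mildly decaying data,
the quantity $|x|^3|u(x,t)-u_0(x)|$ has a limit as $|x|\to\infty$. When this
limit is not zero, each component of $u-u_0$ decays faster along exactly six
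directions, which form a regular hexagon. We deduce these results from one
inequality comparing the size of $u-u_0$ outside the discs of radii $R$ and
$R/2$. The proof uses no weighted spaces, no fixed point or continuation
argument, and no pointwise estimate of $\nabla u$. It also needs fewer
assumptions: a datum of finite energy with $\Delta u_0=o(|x|^{-3})$ is enough.
\end{abstract}

\section{Introduction}

Let $u_0$ belong to $L^2_\sigma(\R^2)$, the space of square integrable
solenoidal fields, and let $u$ be the Leray solution of
\begin{equation}
\left\{
\begin{aligned}
&\partial_t u+\nabla\cdot(u\otimes u)=\Delta u-\nabla p,\\
&\nabla\cdot u=0,\\
&u(x,0)=u_0(x),
\end{aligned}
\right.
\qquad x\in\R^2,\ t>0.
\tag{NS}
\end{equation}
We take the following facts from the classical two-dimensional theory (see,
\emph{e.g.}, \cite{BahCD11,Lem02,MajB02}). The solution is unique, it lies in
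$C([0,\infty),L^2)$, and
\begin{equation}
\label{energy}
\|u(t)\|_2^2+2\int_0^t\|\nabla u(s)\|_2^2\dd s=\|u_0\|_2^2 .
\end{equation}
For $t>0$ it is smooth and its enstrophy $\|\nabla u(t)\|_2^2$ is
nonincreasing. Finally, if $\PP$ denotes the Leray projector,
\begin{equation}
\label{NSI}
\tag{NSI}
u(t)=e^{t\Delta}u_0-\int_0^t e^{(t-s)\Delta}\PP\nabla\cdot(u\otimes u)(s)\dd s .
\end{equation}
Nothing else about the Navier--Stokes equations will be assumed.

Brandolese~\cite{Bra-Hex} found two geometric properties of the far field of
such flows, valid when $u_0$ and its derivatives decay mildly:
\begin{itemize}
\item[i)] The modulus of $u(\cdot,t)-u_0$ is \emph{asymptotically radial}.
\item[ii)] Unless the leading term vanishes, every component of
$u(\cdot,t)-u_0$ has six directions of faster decay, and these are the
vertices of a \emph{regular hexagon}.
\end{itemize}
For rapidly decaying data the same is true of $u(\cdot,t)$ itself. The aim of
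this note is to give a short proof of these results, which treats the two
classes of data at once.

\section{Statement of the main results}

The data allowed in \cite[Theorems 2.1--2.3]{Bra-Hex} are those
$u_0\in L^2_\sigma(\R^2)$ that satisfy, as $|x|\to\infty$, either the
\emph{mild decay} conditions
\begin{equation}
\label{mild}
u_0\in L^p \text{ for some } p>4,\qquad
\begin{cases}
u_0(x)=o\bigl(|x|^{-1}(\log|x|)^{-1/2}\bigr),\\
\nabla u_0(x)=o\bigl(|x|^{-2}(\log|x|)^{-1/2}\bigr),\\
\Delta u_0(x)=o(|x|^{-3}),
\end{cases}
\end{equation}
or the \emph{strong decay} conditions
\begin{equation}
\label{strong}
u_0\in L^p \text{ for some } p>2,\qquad u_0(x)=o(|x|^{-3}).
\end{equation}
We assume only that there is a vector field $b\in L^2(\R^2)$ such that
\begin{equation}
\label{H}
\tag{H}
u_0(x)-b(x)=o(|x|^{-3})\quad\text{and}\quad \Delta b(x)=o(|x|^{-3})
\qquad\text{as $|x|\to\infty$}.
\end{equation}
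Here $\Delta b$ is the distributional Laplacian, which is required to be a
bounded function outside some disc. In that region we use the continuous
representative of~$b$. Condition \eqref{mild} implies \eqref{H} with $b=u_0$,
and condition \eqref{strong} implies \eqref{H} with $b=0$.

We identify points and vectors of $\R^2$ with complex numbers and set, as
in~\cite{Bra-Hex},
\[
z(t)=\int_0^t\!\!\int (u_1+iu_2)^2\dd y\dd s .
\]

\begin{theorem}
\label{th:profile}
Let $u_0\in L^2_\sigma(\R^2)$ satisfy \eqref{H}. Then, for every $t>0$,
\begin{equation}
\label{profile}
u(x,t)=u_0(x)+\frac{\overline{z(t)}}{\pi\,\overline{x}^{\,3}}+o(|x|^{-3})
\qquad\text{as $|x|\to\infty$}.
\end{equation}
\end{theorem}

Both geometric properties can be read off from this formula. The next
statement contains Theorems 2.1, 2.2 and 2.3 of~\cite{Bra-Hex}.

\begin{theorem}
\label{th:hex}
Let $u_0\in L^2_\sigma(\R^2)$ satisfy \eqref{H}, and let $t>0$.
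\begin{itemize}
\item[i)] As $|x|\to\infty$, the quantity $|x|^3|u(x,t)-u_0(x)|$ converges to
\[
L(t)=\frac{|z(t)|}{\pi}
=\frac1\pi\sqrt{\Bigl(\int_0^t\!\!\int (u_1^2-u_2^2)\dd y\dd s\Bigr)^2
+\Bigl(\int_0^t\!\!\int 2u_1u_2\dd y\dd s\Bigr)^2}.
\]
\item[ii)] Suppose that $L(t)\neq0$ and let $\mathbf e$ be a unit vector. For
every $\zeta$ with $|\zeta|=1$, the limit
\[
\lim_{R\to\infty}R^3\,\bigl(u(R\zeta,t)-u_0(R\zeta)\bigr)\cdot\mathbf e
\]
exists. It is zero exactly when $\zeta$ belongs to the regular hexagon
\[
\mathcal H(t)=\bigl\{\zeta\in\CC\colon\
\zeta^6=-\mathbf e^2z(t)^2/|z(t)|^2\bigr\}.
\]
\end{itemize}
If $u_0(x)=o(|x|^{-3})$, both assertions hold with $u$ in place of $u-u_0$.
\end{theorem}

The leading term in \eqref{profile} is the planar case of the profile of
Brandolese and Vigneron~\cite{BraV07}.\footnote{Our sign agrees with
\cite[Theorem 1.2]{BraV07}. The arXiv version of \cite{Bra-Hex} has the
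opposite sign in its Section~7, and the conjugate value of $\zeta^6$ in its
Example~2.4. The statements of its three theorems are not affected.}
They obtained it for $u-e^{t\Delta}u_0$ when
$|u_0|\le C(1+|x|)^{-\vartheta}$ with $\vartheta>3/2$, and noticed that there
are at most six exceptional directions. Expansions of higher order are known
for well localized vorticity or velocity \cite{KukR11,Bra-Vor,CheQX26} and in
weighted Sobolev and asymptotic spaces \cite{McOT22}. For the whole class
\eqref{mild}, the only earlier proof we know is that of~\cite{Bra-Hex}.

The difficulty with \eqref{mild} is that $u\otimes u$ can be much larger than
$|x|^{-3}$. In \cite{Bra-Hex} it is overcome by combining a cancellation of
the Oseen kernel with the pointwise decay of $\nabla(u\otimes u)$. The decay
of $u$ and $\nabla u$ must then be propagated in time. This takes a fixed
point argument in weighted spaces, a continuation argument and a bootstrap,
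and another such construction is made for \eqref{strong}.

We avoid this step by comparing $u$ with the \emph{time-independent} field
$b$. Cancellation is then needed only for $b\otimes b$, whose derivatives are
controlled from the start. What remains, $u\otimes u-b\otimes b$, is linear in
$u-b$, with coefficients that are small at infinity because the energy is
finite. As a result, the size $M(R)$ of $u-b$ in $\{|x|\ge R\}$ obeys
\[
M(R)\le CR^{-3}+o(1)\,M(R/2)
\]
on any bounded time interval. This gives $M(R)=O(R^{-3})$, and then the last
term is negligible.

The individual tools are standard. The kernel formulas of
Section~\ref{sec:kernel} and the splitting of the integrals at
$|y|\sim|x|$ can be found in \cite{BraV07,Bra-Hex}. The energy outside large
balls was used by Crispo and Maremonti~\cite{CriM16} to obtain pointwise upper
bounds in $\R^3$. Subtracting a known field and treating its self-interaction
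as a force is customary for self-similar solutions, see~\cite{JiaS14}.
Estimate \eqref{landau} below is an inequality of Landau type, with its usual
semigroup proof, and iteration over dyadic radii is a familiar device of
elliptic regularity theory.

\section{The kernel of $e^{t\Delta}\PP\,\mathrm{div}$ and its homogeneous part}
\label{sec:kernel}

The heat kernel $g_t(x)=(4\pi t)^{-1}e^{-|x|^2/4t}$ satisfies, by scaling,
\begin{equation}
\label{gauss}
|\nabla^k g_t(x)|\le C_{k,N}\,t^{N/2}(|x|+\sqrt t)^{-2-k-N},\qquad k,N\ge0 .
\end{equation}
Since $\PP=I+\nabla(-\Delta)^{-1}\mathrm{div}$, the kernel of
$e^{t\Delta}\PP\,\mathrm{div}$ is
\[
F_{jhk}(x,t)=\delta_{jk}\,\partial_h g_t(x)
+\int_t^\infty\partial_j\partial_h\partial_k g_s(x)\dd s .
\]
We have $\int_0^\infty\nabla g_s(x)\dd s=-x/(2\pi|x|^2)$ for $x\ne0$, so the
tensor
\[
\FF_{jhk}(x):=\int_0^\infty\partial_j\partial_h\partial_k g_s(x)\dd s
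=-\frac1{2\pi}\,\partial_j\partial_h\partial_k\log|x|
\]
is homogeneous of degree $-3$. Integrating \eqref{gauss} in time we get
\begin{equation}
\label{F}
|F(x,t)|\le C(|x|+\sqrt t)^{-3},\qquad |F(x,t)-\FF(x)|\le Ct\,|x|^{-5}.
\end{equation}
In particular $\|F(t)\|_1\le Ct^{-1/2}$ and $\|F(t)\|_{4/3}\le Ct^{-3/4}$.

Equation \eqref{NSI} reads $u=e^{t\Delta}u_0-\LL(u\otimes u)$, where
\[
\LL(f)(x,t)=\int_0^t\!\!\int F(x-y,t-s):f(y,s)\dd y\dd s
\]
and the colon denotes summation over $h$ and $k$. By H\"older's inequality and
the identity $\int_0^t(t-s)^{-3/4}s^{-3/4}\dd s=Ct^{-1/2}$,
\begin{equation}
\label{L4}
\sqrt t\,|\LL(f)(x,t)|\le C\sup_{0<s<t}s^{3/4}\|f(s)\|_4 .
\end{equation}

Next, let $f=f(x)$ be bounded and continuous, with $\Delta f$ bounded. Then
\begin{equation}
\label{heat}
f=e^{\tau\Delta}f-\int_0^\tau e^{s\Delta}\Delta f\dd s,\qquad\tau>0 .
\end{equation}
Take $\tau=R^2$ and convolve with $F(t)$. Since $F(t)*g_s=F(t+s)$ has
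$L^1$-norm at most $Cs^{-1/2}$, we obtain, for all $t,R>0$,
\begin{equation}
\label{landau}
\|F(t)*f\|_\infty\le C\bigl(R^{-1}\|f\|_\infty+R\,\|\Delta f\|_\infty\bigr).
\end{equation}

\section{Pointwise bounds on $u$ and $b$}

From now on we assume \eqref{H} and fix $T>0$. Constants may depend on $u_0$,
$b$ and $T$. The radius $R$ is always large, and $\epsilon(R)$ stands for
various quantities, independent of $x$ and of $t\in(0,T]$, that tend to zero
as $R\to\infty$.

The only pointwise information that we need on $u$ is the well-known bound
\begin{equation}
\label{sup}
\|u(t)\|_\infty\le Ct^{-1/2}
\end{equation}
(cf.~\cite{Kat84}). To check it, note that \eqref{energy} and the monotonicity
of the enstrophy give $2s\|\nabla u(s)\|_2^2\le\|u_0\|_2^2$. By the
Gagliardo--Nirenberg inequality,
$\|(u\otimes u)(s)\|_4\le C\|u(s)\|_2^{1/2}\|\nabla u(s)\|_2^{3/2}\le
Cs^{-3/4}$. Now apply \eqref{L4} and
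$\|e^{t\Delta}u_0\|_\infty\le Ct^{-1/2}\|u_0\|_2$.

As for $b$, we have
\begin{equation}
\label{b}
b(x)=o(|x|^{-1}),\qquad\nabla b(x)=o(|x|^{-2}).
\end{equation}
In the cases \eqref{mild} and \eqref{strong} there is nothing to prove. In
general, \eqref{b} follows from the interior estimate for the Poisson equation
in the disc $D$ of center $x$ and radius $|x|/2$,
\[
|x|\,|b(x)|+|x|^2|\nabla b(x)|
\le C\bigl(\|b\|_{L^2(D)}+|x|^3\|\Delta b\|_{L^\infty(D)}\bigr).
\]
(After rescaling $D$ to the unit disc, the Newtonian potential of
$\mathbf 1_D\Delta b$ is bounded in $C^1(D)$ by $C\|\Delta b\|_{L^\infty(D)}$.
It differs from $b$ by a harmonic function, to which the mean value property
applies.)

Fix a smooth function $\chi\colon\R^2\to[0,1]$, equal to $0$ for $|y|\le1/2$
and to $1$ for $|y|\ge3/4$, and let $\chi_R(y)=\chi(y/R)$. By \eqref{H},
\eqref{b} and the Leibniz rule,
\begin{equation}
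\label{cut}
R^3\|\Delta(\chi_Rb)\|_\infty+R^2\|\chi_R\,b\otimes b\|_\infty
+R^4\|\Delta(\chi_R\,b\otimes b)\|_\infty\le\epsilon(R).
\end{equation}
Note also that
\begin{equation}
\label{sep}
|x-y|\ge R/4\qquad\text{if $|x|\ge R$ and $\chi_R(y)\neq1$}.
\end{equation}

\section{Asymptotics of the nonlinear term}

We measure the far field of $u-b$ by
\[
M(R)=\sup\bigl\{\sqrt t\,|u(x,t)-b(x)|\colon\ |x|\ge R,\ 0<t\le T\bigr\}.
\]
This function is nonincreasing, and it is finite for large $R$ by \eqref{sup}
and \eqref{b}. Let $\LL(u\otimes u)=\LL_1+\LL_2+\LL_3$ be the decomposition
that corresponds to
\[
u\otimes u=(1-\chi_R)\,u\otimes u\;+\;\chi_R\,b\otimes b
\;+\;\chi_R\,(u\otimes u-b\otimes b),
\]
and let $K(t)=\int_0^t\!\int u\otimes u\dd y\dd s$.

\begin{lemma}
\label{lem:nonlin}
For $|x|\ge R$ and $0<t\le T$,
\begin{equation}
\label{three}
|\LL_1|\le CR^{-3},\qquad |\LL_2|\le\epsilon(R)R^{-3},\qquad
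\sqrt t\,|\LL_3|\le\epsilon(R)\,M(R/2).
\end{equation}
Moreover, for fixed $t$ and with the choice $R=|x|$,
\begin{equation}
\label{lead}
\LL_1(x,t)=\FF(x):K(t)+o(|x|^{-3})\qquad\text{as $|x|\to\infty$}.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\LL_1$ follows from \eqref{F}, \eqref{sep} and \eqref{energy}.
The bound on $\LL_2$ follows from \eqref{cut} and from \eqref{landau} with
$f=\chi_R\,b\otimes b$, integrated in time.

For $\LL_3$, put $h=\chi_R(|u|+|b|)$ and let $0<s\le T$. Since $\chi_R$
vanishes for $|y|\le R/2$,
\[
\chi_R\,|u\otimes u-b\otimes b|(y,s)\le s^{-1/2}M(R/2)\,h(y,s).
\]
By \eqref{sup} and \eqref{b}, $\|h(s)\|_\infty\le Cs^{-1/2}$. Also
$\|h(s)\|_2\le\epsilon(R)$, because $b\in L^2$ and the set $u([0,T])$ is
compact in $L^2$. Hence
$\|h(s)\|_4\le\|h(s)\|_2^{1/2}\|h(s)\|_\infty^{1/2}\le\epsilon(R)s^{-1/4}$,
and \eqref{L4} gives the bound on $\LL_3$.

Finally, when $R=|x|$ the expression $|x|^3\bigl(\LL_1-\FF(x):K(t)\bigr)$ is
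the integral of $u\otimes u\in L^1(\R^2\times(0,t))$ against
\[
|x|^3\bigl[(1-\chi_{|x|}(y))\,F(x-y,t-s)-\FF(x)\bigr].
\]
This kernel is uniformly bounded, by \eqref{F} and \eqref{sep}. For fixed
$(y,s)$ it tends to zero as $|x|\to\infty$, by \eqref{F} and because
$\FF(x-y)-\FF(x)=O(|x|^{-4})$. Dominated convergence yields \eqref{lead}.
\end{proof}

\section{Asymptotics of the linear term}

\begin{lemma}
\label{lem:lin}
For $|x|\ge R$ and $0<t\le T$, we have
$|e^{t\Delta}u_0(x)-b(x)|\le\epsilon(R)R^{-3}$.
\end{lemma}

\begin{proof}
At such points $b=\chi_Rb$, and therefore
\[
e^{t\Delta}u_0-b=e^{t\Delta}\bigl[(1-\chi_R)u_0\bigr]
+(e^{t\Delta}-I)[\chi_Rb]+e^{t\Delta}\bigl[\chi_R(u_0-b)\bigr].
\]
By \eqref{sep} and \eqref{gauss} with $k=0$ and $N=3$, the first term is at
most $CR^{-5}\int_{|y|\le R}|u_0|\le CR^{-4}\|u_0\|_2$. By \eqref{heat}, the
second is at most $T\|\Delta(\chi_Rb)\|_\infty$. The third is at most
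$\|\chi_R(u_0-b)\|_\infty$. We conclude by \eqref{cut} and \eqref{H}.
\end{proof}

\begin{remark}
The lemma shows that \eqref{H} implies $e^{t\Delta}u_0-u_0=o(|x|^{-3})$,
uniformly for $0<t\le1$. The converse is also true: take
$b=\int_0^1e^{s\Delta}u_0\dd s$, for which $\Delta b=e^{\Delta}u_0-u_0$. So
\eqref{H} says precisely that the heat flow leaves $u_0$ unchanged at the
order $|x|^{-3}$.
\end{remark}

\section{Proof of Theorem~\ref{th:profile} and Theorem~\ref{th:hex}}

\begin{proof}[Proof of Theorem~\ref{th:profile}]
We have $u-b+\LL_1=(e^{t\Delta}u_0-b)-\LL_2-\LL_3$. So the two lemmas give,
for $|x|\ge R$ and $0<t\le T$,
\begin{equation}
\label{key}
\sqrt t\,\bigl|u(x,t)-b(x)+\LL_1(x,t)\bigr|
\le\epsilon(R)\bigl(R^{-3}+M(R/2)\bigr).
\end{equation}
We use this inequality twice.

First, since $|\LL_1|\le CR^{-3}$, it implies
$M(R)\le CR^{-3}+\epsilon(R)M(R/2)$. Set $m(R)=R^3M(R)$. As
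$8\epsilon(R)\le1/2$ for large $R$, there is $R_0$ such that
$M(R_0/2)<\infty$ and
\[
m(R)\le C+\tfrac12\,m(R/2)\qquad\text{for all $R\ge R_0$}.
\]
The number $A=\max\{2C,\,R_0^3M(R_0/2)\}$ bounds $m$ on $[R_0/2,R_0]$. By
induction it bounds $m$ on $[2^{n-1}R_0,2^nR_0]$ for every $n\ge0$. Thus
$M(R)=O(R^{-3})$.

The right-hand side of \eqref{key} is therefore $o(R^{-3})$. Choosing $R=|x|$
in \eqref{key} and using \eqref{lead} and \eqref{H}, we find, for each
$t\in(0,T]$,
\[
u(x,t)=u_0(x)-\FF(x):K(t)+o(|x|^{-3}).
\]

It remains to write the leading term in complex form. If $f$ is holomorphic,
then $\partial_1f=f'$, $\partial_2f=if'$ and $\nabla\re f=\overline{f'}$.
Locally $\log|x|=\re\log x$, and $z=K_{11}-K_{22}+2iK_{12}$. Hence
\[
-\FF(x):K=\frac1{2\pi}\nabla\sum_{h,k}K_{hk}\,\partial_h\partial_k\log|x|
=\nabla\re\Bigl(-\frac{z}{2\pi x^2}\Bigr)
=\frac{\overline z}{\pi\,\overline x^{\,3}} .
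\]
Since $T$ is arbitrary, \eqref{profile} holds for all $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hex}]
Assertion i) follows from \eqref{profile} by taking the modulus of $u-u_0$.
The scalar product of a vector $v$ with $\mathbf e$ is
$\re(\mathbf e\,\overline v)$, so the limit in ii) exists and equals
$\pi^{-1}\re\bigl(\mathbf e\,z(t)\,\zeta^{-3}\bigr)$. A complex number $w$ has
zero real part if and only if $w^2=-|w|^2$. The limit therefore vanishes if
and only if $\mathbf e^2z(t)^2\zeta^{-6}=-|z(t)|^2$, that is,
$\zeta\in\mathcal H(t)$. Finally, if $u_0(x)=o(|x|^{-3})$, then $u_0$ is
absorbed in the remainder of~\eqref{profile}.
\end{proof}

\end{document}
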